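# Pseudoalgebras and profunctors for the linear-non-linear construction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hyland and Tasson associate with a map $\lambda:L\to M$ of 2-monads a colimit 2-monad $Q$, and characterise its strict algebras. We show that, for a map of pseudomonads, the corresponding bicolimit is a pseudomonad $R$, and we characterise its pseudoalgebras. We determine when this characterisation holds for $Q$. Over $\mathbf{Cat}$, we prove that $L\to R$ extends to profunctors if and only if $\lambda$ does. Finally, we apply the results to the linear-non-linear 2-monad, and show by two counterexamples that the extension theorem fails in general for $Q$, and fails if only $L$ and $M$ are assumed to extend.

---

The structural rules that a logic allows on contexts can be recorded by a 2-monad on $\mathbf{Cat}$. Linear contexts correspond to symmetric monoidal categories, and non-linear ones to categories with finite products. To obtain a theory of substitution, one needs the 2-monad to extend to a pseudomonad on the bicategory $\mathbf{Prof}$ of profunctors. Algebraic theories are then monads in the Kleisli bicategory [Hy, FGHW].

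To treat mixed contexts, Hyland and Tasson [HT] start from a map $\lambda:L\to M$ of 2-monads and form the colax colimit $QA$ of $\lambda_A:LA\to MA$ among strict $L$-algebras. Their main theorem describes the strict algebras of the resulting 2-monad $Q$. This is not yet enough for substitution, because presheaves on a strict algebra form only a pseudoalgebra, and in $\mathbf{Prof}$ only bicolimits are available. They propose, as a next step, to describe the pseudoalgebras of $Q$ and so to find conditions under which $Q$ extends.

We carry out this programme for a general map $\lambda$. Let $RA$ be the colax *bi*colimit of $\lambda_A$ among $L$-pseudoalgebras.

- For pseudomonads on a bicategory, $R$ is a pseudomonad whenever these bicolimits exist. If idempotent comonads split, its pseudoalgebras are the $L$-pseudoalgebras equipped with a coreflective $M$-pseudoalgebra (Theorem 2.3).
- The same description holds for $Q$ exactly when $\lambda$ is *strictifiable* (Theorem 2.5). Over $\mathbf{Cat}$ this is so for every $M$ if $L$ is flexible, or is the 2-monad for symmetric strict monoidal categories.
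- For 2-monads on $\mathbf{Cat}$ with $L$ finitary, $L\to R$ extends to $\mathbf{Prof}$ if and only if $\lambda$ does (Theorem 3.2).

One might hope that $Q$ always has the expected pseudoalgebras, and that it extends whenever $\lambda$ does. Both statements are false (Theorem 4.4).

The idea of reaching $\mathbf{Prof}$ through pseudoalgebras comes from [HT] and rests on [FGHW]; general criteria for extension are given by Walker [Wa]. For the concrete case of linear, affine, relevant and cartesian variables, Fiore and Ranchod [FR] have announced a substitution tensor and an associated bicategory. Shulman [Sh] defines linear-non-linear multicategories directly. Our results concern the general construction. Strictifiability is in the spirit of left properness for categories of algebras [BB].

### Content

Section 1 gives background on pseudomonads, coreflections, colax bicolimits and exact squares. Section 2 constructs $R$, characterises its pseudoalgebras and compares it with $Q$. Section 3 proves the extension theorem. Section 4 treats the linear-non-linear 2-monad and the counterexamples.

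## 1 Background

### 1.1 Maps of pseudomonads

By coherence we treat bicategories as 2-categories. Juxtaposition denotes composition and whiskering, and a dot denotes vertical composition. For a pseudomonad $T$ on $\mathcal K$, write $\mathrm{Ps}(T)$ for the bicategory of pseudoalgebras, pseudomorphisms and algebra 2-cells. For a 2-monad, $T\text{-Alg}_s$ consists of strict algebras and strict maps.

A map $\lambda:L\to M$ gives a restriction $V:\mathrm{Ps}(M)\to\mathrm{Ps}(L)$ over $\mathcal K$, and pseudomorphisms $\lambda_A:LA\to VMA$. The functor

$$\mathrm{Ps}(M)(MA,Y)\to \mathrm{Ps}(L)(LA,VY),\qquad g\mapsto Vg\,\lambda_A \tag{1}$$

is an equivalence, since both sides are equivalent to $\mathcal K(A,Y)$. We use three standard results.

**(F1)** [La1, GL]. Let $\mathcal A\to\mathcal K$ and $\mathcal A'\to\mathcal K'$ have left biadjoints, inducing pseudomonads $T$ and $T_1$. A pseudofunctor $H:\mathcal A\to\mathcal A'$ over $J:\mathcal K\to\mathcal K'$ gives a transformation $T_1J\to JT$ making $J$ a morphism of pseudomonads. This is compatible with composition and with the comparisons to pseudoalgebras. The transformation is an equivalence exactly when $H$ preserves free objects. Conversely, a morphism of pseudomonads lifts to pseudoalgebras.

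**(F2)** [LMV]. A right biadjoint $U:\mathcal A\to\mathcal K$ is pseudomonadic if and only if it reflects equivalences, and every codescent diagram whose image has an absolute bicolimit has a bicolimit preserved by $U$.

**(F3)** [BKP, La2]. Let $T$ be a finitary 2-monad on a locally finitely presentable 2-category. There is a finitary 2-monad $T'$ with a map $q:T'\to T$ whose components are equivalences, such that $\mathrm{Ps}(T)$ is the 2-category of strict $T'$-algebras and pseudomorphisms. Strict $T'$-maps are the pseudomorphisms with identity structure cell; we call these strict. The 2-monad $T$ is *flexible* if $q$ has a section which is a map of 2-monads, and $T'$ is always flexible. By [BKP, Theorem 5.8 and Proposition 2.2], $\mathrm{Ps}(T)$ has all bicolimits, and has inserters formed as in $\mathcal K$. The projection $e$ of an inserter is strict, and a pseudomorphism $b$ is strict whenever $eb$ is.

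### 1.2 Coreflections

A *coreflection* $i:Y\rightleftarrows X:r$ is an adjunction $i\dashv r$ with invertible unit $\iota$. If $\epsilon$ is its counit, then $r\epsilon$ and $\epsilon i$ are invertible. Precomposition with $r$ is an equivalence from maps out of $Y$ to those maps $u$ out of $X$ for which $u\epsilon$ is invertible. Its inverse is precomposition with $i$.

An *idempotent comonad* is a pair $(f,\epsilon:f\Rightarrow1)$ with $f\epsilon$ and $\epsilon f$ invertible. It *splits* if it is isomorphic to one arising from a coreflection. In a 2-category with inverters or coinverters, the inverter or coinverter of $\epsilon$ splits it.

Given two coreflections, a square $\sigma:i'g\cong pi$ has the mate

$$r'p\epsilon\cdot r'\sigma r\cdot\iota' gr\;:\;gr\Rightarrow r'p .$$

The square is *Beck–Chevalley* if its mate is invertible, that is, if $r'p\epsilon$ is invertible. Such squares compose.

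**Lemma 1.1.** *Suppose idempotent comonads split in $\mathcal K$. Let $i:D\rightleftarrows D':r$ be a coreflection of diagrams in $\mathcal K$. If $D'$ has an absolute bicolimit for some weight, then so does $D$.*

*Proof.* Let $c$ be the universal cocone on $D'$, with vertex $W$. The pair $(ir,\epsilon)$ induces $(f,\epsilon_W)$ on $W$, with an isomorphism $fc\cong c\,ir$ identifying $\epsilon_Wc$ with $c\epsilon$. The cells $f\epsilon_W$ and $\epsilon_Wf$ are invertible because they are so after composition with $c$. Split $f$ as $i_0:W_0\rightleftarrows W:r_0$.

Maps out of $W_0$ correspond to maps $u$ out of $W$ with $u\epsilon_W$ invertible. These correspond to cocones $d=uc$ on $D'$ with $d\epsilon$ invertible, hence to cocones on $D$. So $r_0ci$ is a bicolimit cocone. The same argument applies to the image of these data under any pseudofunctor. ∎

### 1.3 Colax bicolimits

For $u:B\to D$, let $\mathrm{Coc}(u;Z)$ be the category of *colax cocones* $(a:B\to Z,\ g:D\to Z,\ \phi:gu\Rightarrow a)$. Its morphisms are pairs of 2-cells compatible with $\phi$. A cocone $(k,\ell,\alpha)$ with vertex $C$ is a *colax bicolimit* if, for every $Z$, it induces an equivalence from maps $C\to Z$ to $\mathrm{Coc}(u;Z)$. It is a *strict colax colimit* if it induces an isomorphism.

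The next lemma adapts a construction of [HT].

**Lemma 1.2.** *In a colax bicolimit, $\ell$ is part of a coreflection $\ell\dashv h$, with counit $\beta$ say. For any $v:C\to Z$, the cell $v\beta$ is invertible if and only if $v\alpha$ is.*

*Proof.* The cocone $(u,1_D,1_u)$ gives $h:C\to D$ and isomorphisms $\kappa:u\cong hk$ and $\iota:1\cong h\ell$ with $h\alpha\cdot\iota u=\kappa$. This equation makes the pair

$$\beta k=\alpha\cdot\ell\kappa^{-1},\qquad \beta\ell=\ell\iota^{-1}$$

a morphism of cocones, which defines $\beta:\ell h\Rightarrow1$. The second formula is one triangle identity.

The other is $h\beta\cdot\iota h=1$. It holds on $\ell$ because $\iota h\ell=h\ell\iota$. It holds on $k$ because

$$h\alpha\cdot h\ell\kappa^{-1}\cdot\iota hk=h\alpha\cdot\iota u\cdot\kappa^{-1}=1 .$$

Finally, $v\beta$ is invertible if and only if $v\beta k$ and $v\beta\ell$ are, and the formulas give the last claim. ∎

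**Lemma 1.3.** *Let $L$ be a finitary 2-monad on a locally finitely presentable 2-category, and let $C$ be the strict colax colimit of $u$ in $L\text{-Alg}_s$. For every pseudoalgebra $Z$, the functor $\mathrm{Ps}(L)(C,Z)\to\mathrm{Coc}(u;Z)$ is fully faithful.*

*Proof.* Given pseudomorphisms $p,p':C\to Z$, let $e:I\to C$ be their inserter. As $e$ and $C$ are strict, $e$ sends the associativity and unit cells of $I$ to identities. An inserter projection reflects identity 2-cells, so $I$ is a strict algebra.

By (F3), the morphisms between the cocones induced by $p$ and $p'$ correspond bijectively to the liftings of $(k,\ell,\alpha)$ through $e$ in $L\text{-Alg}_s$. By the universal property of $C$, these correspond to strict sections of $e$. Those in turn correspond to algebra 2-cells $p\Rightarrow p'$. ∎

### 1.4 Exact squares and extensions

A profunctor $P:A\nrightarrow B$ is a functor from $A$ to the presheaf category $\widehat B$, with values $P(b,a)$. A functor $g:A\to B$ gives $g_*(b,a)=B(b,ga)$, which has the right adjoint $g^*(a,b)=B(ga,b)$. Write $J:\mathbf{Cat}\to\mathbf{Prof}$ for $g\mapsto g_*$.

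**Definition 1.4.** An *extension* of a pseudomonad $T$ on $\mathbf{Cat}$ is a pseudomonad $\tilde T$ on $\mathbf{Prof}$ with an equivalence $\tilde TJ\simeq JT$ making $J$ a morphism of pseudomonads. A map $\lambda:L\to M$ *extends* if there are extensions $\tilde L,\tilde M$ and a map $\tilde\lambda:\tilde L\to\tilde M$ such that the resulting square of morphisms of pseudomonads commutes up to isomorphism.

Consider functors $c:D\to A$, $d:D\to B$, $u:A\to C$, $v:B\to C$ and a 2-cell $vd\Rightarrow uc$. Following Guitart [Gu], this square is *exact* if its mate $d_*c^*\Rightarrow v^*u_*$ is invertible. Comma squares are exact. A functor $j$ is fully faithful exactly when the identity square with $c=d=1$ and $u=v=j$ is exact.

Call a 2-functor *exact* if it preserves exact squares. Call a 2-natural transformation $\phi:S\to T$ *exact* if the map

$$\int^{x'\in SB}TB(y,\phi x')\times SA(Sg\,x',x)\longrightarrow TA(Tg\,y,\phi x) \tag{2}$$

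is bijective for all $g:B\to A$, $x\in SA$ and $y\in TB$. This says that its naturality squares are exact. A 2-monad is *exact* if $T$, $\eta$ and $\mu$ are.

The following criterion is folklore; compare [Gu], [Hy, §3.4] and [Wa].

**Proposition 1.5.** *A 2-monad on $\mathbf{Cat}$ extends if and only if it is exact. A map of exact 2-monads extends if and only if it is exact.*

*Proof.* Pseudofunctors preserve adjunctions and mates, so a 2-functor that extends is exact. If $\phi$ extends to a pseudonatural transformation, then (2) is the invertible structure cell at $g^*$. This proves necessity.

Conversely, let $T$ be an exact 2-functor. The collage $[P]$ of $P:A\nrightarrow B$ consists of $B$ and $A$, with $P(b,a)$ as the maps $b\to a$. Define $\tilde TP:TA\nrightarrow TB$ by restricting the hom-functor of $T[P]$. We first note:

$(\ast)$ if $P\cong v^*u_*$ for a cospan with vertex $C$, then $[P]\to C$ induces $\tilde TP\cong(Tv)^*(Tu)_*$.

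Indeed the two cospans have the same comma span, and $T$ takes both comma squares to exact squares. In particular $\tilde T$ preserves identities, and $\tilde T(g_*)\cong(Tg)_*$.

For $P':B\nrightarrow C$, glue $[P']$ and $[P]$ along $B$. The gluing square is exact, by the definition of $P'P$ and the Yoneda lemma. Applying $T$ and $(\ast)$, composition gives an isomorphism $\tilde TP'\,\tilde TP\cong\tilde T(P'P)$. These isomorphisms are associative and unital because composition in $T$ of an iterated collage is. Collages are functorial in maps of profunctors over functors, so $\tilde T$ is a pseudo double functor.

A 2-natural $\phi$ gives a vertical transformation, through the action of $\phi_{[P]}$ on hom-sets. By $(\ast)$, both $\tilde S\tilde TP$ and $\widetilde{ST}P$ are computed in $ST[P]$. Hence 2-monads and their maps give double monads and their maps. Write $P=j^*i_*$ using the collage. The comparison $\phi_*\tilde SP\Rightarrow\tilde TP\phi_*$ is then an isomorphism composed with (2) for $g=j$, so it is invertible when $\phi$ is exact.

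Thus our transformations are horizontally strong, and passing to companions gives pseudomonads and pseudonatural transformations on $\mathbf{Prof}$ [CS, Appendix A; GGV]. The cells expressing that $\tilde\lambda$ and $J$ respect the monad structures are the canonical isomorphisms between companions of one functor. They are coherent by uniqueness. ∎

Write $A^\triangleleft$ for $A$ with an initial object $\bot$ freely adjoined.

**Lemma 1.6.**

1. *Exact 2-functors include the identity, the constants and $(-)^\triangleleft$. They are closed under composites, sums and finite products.*
2. *Exact transformations include isomorphisms and sum inclusions, and are closed under composition. A transformation out of a sum is exact if its restrictions are. A retract of an exact square is exact.*
3. *Let $\nu:S\to T$ be exact, with components surjective on objects. Then $T$ is exact if $S$ is, and $\phi:T\to T_1$ is exact if $\phi\nu$ is.*
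4. *Let $\phi:(S+N)^\triangleleft\to T^\triangleleft$ send $\bot$ and $N$ to $\bot$, and restrict to an exact $S\to T$. Then $\phi$ is exact.*

*Proof.* For $(-)^\triangleleft$, evaluate the mate at $(b,a)$. If $b=\bot$, the coend is the set of components of a comma category with an initial object, so both sides are singletons. If $b\ne\bot=a$, both sides are empty. Otherwise the mate is unchanged. The same three cases prove (4), with $x\in N$ treated like $x=\bot$.

The rest of (1) and (2) holds because coends commute with sums and products in separate variables, mates paste, and retracts of bijections are bijections.

For (3), whisker the mate in question with $\nu_*$ and paste with the invertible mate of a naturality square of $\nu$. The result is a pasting of invertible mates by hypothesis. Whiskering with $\nu_*$ is evaluation at the objects $\nu x$, so it reflects invertibility. ∎

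## 2 The colimit pseudomonad induced by a map of pseudomonads

### 2.1 The Structure bicategory

Let $\lambda:L\to M$ be a map of pseudomonads on a bicategory $\mathcal K$.

**Definition 2.1.** The *Structure bicategory* $\mathcal S(\lambda)$ is as follows.

- An object consists of $X\in\mathrm{Ps}(L)$, $Y\in\mathrm{Ps}(M)$ and a coreflection $i:VY\rightleftarrows X:r$ in $\mathrm{Ps}(L)$.
- A map consists of pseudomorphisms $p:X\to X'$ and $g:Y\to Y'$ with a Beck–Chevalley square $\sigma:i'\,Vg\cong pi$ in $\mathrm{Ps}(L)$.
- A 2-cell is a pair of algebra 2-cells compatible with the squares.

Let $U:\mathcal S(\lambda)\to\mathcal K$ take $(X,Y,i)$ to the underlying object of $X$.

Thus $\mathcal S(\lambda)$ is locally full in the bicategory $\mathcal C$ of all triples $(X,Y,i:VY\to X)$ and all invertible squares.

### 2.2 The bicolimit is a pseudomonad

Suppose that each $\lambda_A:LA\to VMA$ has a colax bicolimit $(k,\ell,\alpha)$ in $\mathrm{Ps}(L)$, with vertex $RA$. By Lemma 1.2, $FA=(RA,MA,\ell)$ is an object of $\mathcal S(\lambda)$.

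**Proposition 2.2.** *The map $k\eta^L:A\to RA$ exhibits $FA$ as free on $A$. Hence $R=UF$ is a pseudomonad, and $k:L\to R$ is a map of pseudomonads.*

*Proof.* Fix $\mathbf X=(X,Y,i)$. By the universal property of $RA$, the category $\mathcal C(FA,\mathbf X)$ is equivalent to the category of triples

$$a:LA\to X,\qquad g:MA\to Y,\qquad \phi:i\,Vg\,\lambda_A\Rightarrow a .$$

The equivalence takes $(p,g,\sigma)$ to $a=pk$ and $\phi=p\alpha\cdot\sigma\lambda_A$.

Transpose $\phi$ to $\hat\phi:Vg\,\lambda_A\Rightarrow ra$. Since the unit of $i\dashv r$ is invertible, $\hat\phi$ is invertible if and only if $rp\alpha$ is. By Lemma 1.2, this holds if and only if $\sigma$ is Beck–Chevalley.

So $\mathcal S(\lambda)(FA,\mathbf X)$ is equivalent to the category of triples $(a,\ g,\ Vg\,\lambda_A\cong ra)$. As (1) is an equivalence, so is the projection to $a\in\mathrm{Ps}(L)(LA,X)\simeq\mathcal K(A,X)$. The last claim is (F1) for the forgetful pseudofunctor $\mathcal S(\lambda)\to\mathrm{Ps}(L)$. ∎

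**Theorem 2.3.** *Suppose that the bicolimits $RA$ exist and that idempotent comonads split in $\mathcal K$. Then the comparison $\mathcal S(\lambda)\to\mathrm{Ps}(R)$ is a biequivalence.*

*Proof.* We verify (F2).

*Equivalences.* Let $(p,g,\sigma)$ be a map with $p$ an equivalence in $\mathcal K$. In $\mathcal K$ we have $gr\cong r'p$ and $i'g\cong pi$, so $rp^{-1}i'$ is a pseudo-inverse of $g$. Hence $p$ and $g$ are equivalences of pseudoalgebras, and $(p,g,\sigma)$ is an equivalence in $\mathcal C$. Its inverse is Beck–Chevalley because mates paste. So $U$ reflects equivalences.

*Bicolimits.* Let $(X_\bullet,Y_\bullet,i_\bullet)$ be a codescent diagram in $\mathcal S(\lambda)$ such that $X_\bullet$ has an absolute bicolimit in $\mathcal K$. Its squares are Beck–Chevalley, so $i_\bullet\dashv r_\bullet$ is a coreflection of diagrams in $\mathrm{Ps}(L)$. By Lemma 1.1, $Y_\bullet$ also has an absolute bicolimit in $\mathcal K$.

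Apply (F2) to $L$ and $M$. The diagrams $X_\bullet$, $Y_\bullet$ and $VY_\bullet$ have bicolimits of pseudoalgebras, preserved by the forgetful pseudofunctors. Call the first two $X$ and $Y$. The third is $VY$, since the comparison with $VY$ is an equivalence in $\mathcal K$.

The coreflection of diagrams induces a coreflection $i:VY\rightleftarrows X:r$. Its counit satisfies $\epsilon c_n\cong c_n\epsilon_n$ on the legs $c_n:X_n\to X$. So $rc_n\epsilon_n$ is invertible, and the legs are Beck–Chevalley.

The hom-categories of $\mathcal C$ are pseudo-pullbacks of hom-categories out of $X$, $VY$ and $Y$. Hence $(X,Y,i)$ is the bicolimit in $\mathcal C$. For a map $(p,g,\sigma)$ out of it, $r'p\epsilon$ is invertible if and only if every $r'pc_n\epsilon_n$ is. That is, the map is Beck–Chevalley if and only if its composites with the legs are. So $(X,Y,i)$ is the bicolimit in $\mathcal S(\lambda)$, and $U$ preserves it. ∎

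### 2.3 Comparison with the strict colimit

Now let $\mathcal K$ be a locally finitely presentable 2-category and $\lambda$ a map of 2-monads, with $L$ finitary. By (F3), the hypotheses of Theorem 2.3 hold. Let $QA$ be the strict colax colimit of $\lambda_A$ in $L\text{-Alg}_s$. We write $Q(\lambda)$ when the map matters.

The main results of [HT] are that $Q$ is a 2-monad, that $k:L\to Q$ is a map of 2-monads, and that $Q\text{-Alg}_s$ is isomorphic to the 2-category of the following structures. One has a strict $L$-algebra $(X,w)$, a map $z:MX\to X$, and a 2-cell $\epsilon:f\Rightarrow1$ where $f=z\eta$. These satisfy

$$z\mu=z\,Mz,\qquad \epsilon z=z\,M\epsilon=1_z,\qquad fw=z\lambda ,$$

and $f$ and $\epsilon$ lie in $L\text{-Alg}_s$. On $QA$ we have $f=\ell h$, where $h:QA\to MA$ is the strict map with $h\ell=1$, $hk=\lambda$ and $h\alpha=1$.

Split the idempotent $f$ as $ir$ with $ri=1_Y$. Then $rz\,Mi$ makes $Y$ a strict $M$-algebra, and $i\dashv r$ is a coreflection in $L\text{-Alg}_s$. Sending a map $p$ to $(p,r'pi,1)$ gives a 2-functor $E:Q\text{-Alg}_s\to\mathcal S(\lambda)$ over $\mathcal K$, with $E(QA)=(QA,MA,\ell)$.

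By (F1), $E$ induces a map of pseudomonads $\theta:R\to Q$ under $L$. Its component $\theta_A$ is the map induced by the strict cocone. Indeed, that map and $1_{MA}$ form a unit-preserving map $FA\to E(QA)$, which is Beck–Chevalley by Lemma 1.2.

**Definition 2.4.** The map $\lambda$ is *strictifiable* if each bicolimit $RA$ can be chosen to be a strict algebra with $\ell:VMA\to RA$ strict.

**Theorem 2.5.** *The following are equivalent.*

1. *$\lambda$ is strictifiable.*
2. *Each $QA$ is a colax bicolimit in $\mathrm{Ps}(L)$; that is, $\theta:R\to Q$ is an equivalence.*
3. *$E$ extends, up to equivalence over $\mathcal K$, to a biequivalence $\mathrm{Ps}(Q)\simeq\mathcal S(\lambda)$ over $\mathcal K$.*

*Proof.* (1)⇒(2). Choose $RA$ and $\ell$ strict. As $LA$ is free, $k:LA\to RA$ is isomorphic to a strict map, so we may take the whole cocone to lie in $L\text{-Alg}_s$. It induces a strict map $QA\to RA$. For each $Z$ the composite

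$$\mathrm{Ps}(L)(RA,Z)\to\mathrm{Ps}(L)(QA,Z)\to\mathrm{Coc}(\lambda_A;Z)$$

is an equivalence. The second functor is therefore essentially surjective. It is fully faithful by Lemma 1.3.

(2)⇒(1) is immediate.

(2)⇒(3). Restriction along $\theta$ is a biequivalence $\mathrm{Ps}(Q)\to\mathrm{Ps}(R)$. By (F1), it agrees on strict algebras with $E$ followed by the comparison of Theorem 2.3. That comparison is a biequivalence.

(3)⇒(2). The algebra $QA$ is free in $\mathrm{Ps}(Q)$, so $E(QA)$ is free in $\mathcal S(\lambda)$. By (F1), $\theta$ is an equivalence. ∎

**Proposition 2.6.** *Let $\mathcal K=\mathbf{Cat}$. Every $\lambda:L\to M$ is strictifiable if $L$ is flexible, or if $L$ is the 2-monad for symmetric strict monoidal categories.*

*Proof.* Put $Y=VMA$ and $X=RA$, with structure maps $y$ and $x$. We replace $X$ by an equivalent strict algebra into which $\ell$ is strict.

*Flexible case.* First replace $X$ by the equivalent category of triples $(u\in X,\ v\in Y,\ hu\cong v)$, transporting the structure. Since $h\ell\cong1$, this makes $\ell$ a split monomorphism in $\mathbf{Cat}$. Then $L\ell$ is split monic, hence injective on objects.

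The structure cell $x\,L\ell\cong\ell y$ now extends to an isomorphism $x\cong x'$ with $x'L\ell=\ell y$: use identities off the image of $L\ell$, and define $x'$ on arrows by conjugation. Transport the pseudoalgebra structure along this isomorphism. Then $\ell$ is a strict $L'$-map $q^*Y\to X$.

Let $s$ be a section of $q$. Then $\ell:Y=s^*q^*Y\to s^*X$ is a strict map of strict $L$-algebras. The components of $q$ are fully faithful, so there is a unique invertible modification $\rho:sq\cong1$ with $q\rho=1$. By faithfulness it respects unit and multiplication. It gives an isomorphism $q^*s^*X\cong X$ in $\mathrm{Ps}(L)$, natural in strict maps and equal to the identity at $q^*Y$. This isomorphism therefore commutes with $\ell$.

*Symmetric monoidal case.* By Mac Lane's coherence theorem we may take $X$ strict. Then $\ell$ is strong symmetric monoidal, with constraints $\ell_2$ and $\ell_0$. Let $N$ be the monoid coproduct of $\mathrm{ob}\,Y$ with the free monoid on $\mathrm{ob}\,X$. Its elements are uniquely words $v_0u_1v_1\cdots u_nv_n$ with $n\ge0$, $v_i\in Y$ and $u_i\in X$. Put

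$$e(v_0u_1\cdots u_nv_n)=\ell v_0\otimes u_1\otimes\cdots\otimes u_n\otimes\ell v_n .$$

Multiplying two words merges two letters from $Y$, so $1\otimes\ell_2\otimes1$ is an isomorphism $e(m)\otimes e(m')\cong e(mm')$. These isomorphisms are associative: use the associativity axiom of $\ell$ if the middle word has $n=0$, and interchange otherwise. They are unital with respect to $\ell_0$.

Let $X'$ have object set $N$ and hom-sets $X(em,em')$. Define the tensor of arrows and the symmetry by conjugating with these isomorphisms. Then $X'$ is symmetric strict monoidal, and $e:X'\to X$ is a strong symmetric monoidal equivalence. The words with $n=0$ give a strict map $\ell':Y\to X'$ with $e\ell'=\ell$. ∎

**Corollary 2.7.** *For any map of 2-monads on $\mathbf{Cat}$ with $L$ finitary, $R$ is equivalent to the 2-monad $Q(\lambda q)$, compatibly with $q:L'\to L$.*

*Proof.* As $q$ is an equivalence of pseudomonads, $\mathcal S(\lambda)\simeq\mathcal S(\lambda q)$ over $\mathrm{Ps}(L)\simeq\mathrm{Ps}(L')$. As $L'$ is flexible, Proposition 2.6 and Theorem 2.5 apply to $\lambda q$. ∎

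## 3 The extension to profunctors

### 3.1 Bicolimits of pseudoalgebras in profunctors

Let $L$ be a finitary 2-monad on $\mathbf{Cat}$ with an extension $\tilde L$. We identify $\tilde LJ$ with $JL$. By (F1), $J$ lifts to $J_L:\mathrm{Ps}(L)\to\mathrm{Ps}(\tilde L)$, which preserves free algebras. Size apart, presheaves would provide a right biadjoint to $J_L$. We approximate it by small categories.

**Proposition 3.1.** *$J_L$ preserves colax bicolimits.*

*Proof.* Fix an $\tilde L$-pseudoalgebra $(Z,z)$. For a small full subcategory $W\subseteq\widehat Z$, regard the inclusion as a profunctor $n_W:W\nrightarrow Z$. For every $A$, the functor

$$\mathbf{Cat}(A,W)\to\mathbf{Prof}(A,Z),\qquad u\mapsto n_Wu_* \tag{3}$$

is fully faithful. Its essential image consists of the profunctors whose values lie in $W$ up to isomorphism. Call $W$ *closed* if $z\,\tilde Ln_W:LW\nrightarrow Z$ is such a profunctor.

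Every small $W_0$ lies in a closed $W$. To see this, form $W_{j+1}$ by adjoining to $W_j$ the values of $z\,\tilde Ln_{W_j}$, and let $W$ be the union. Since $L$ is finitary, each object of $LW$ comes from some $LW_j$. The restriction of $z\,\tilde Ln_W$ to $LW_j$ is isomorphic to $z\,\tilde Ln_{W_j}$, so $W$ is closed.

For closed $W$, choose $w:LW\to W$ and an isomorphism $z\,\tilde Ln_W\cong n_Ww_*$. Since (3) is fully faithful, the two pseudomorphism axioms for $n_W$ determine associativity and unit cells for $w$. These satisfy the pseudoalgebra axioms, because they do so after composition with $n_W$. So $W$ is a pseudoalgebra and $n_W:J_LW\to Z$ is a pseudomorphism.

Structure cells of pseudomorphisms, and the equations on algebra 2-cells, lift through (3) in the same way. Hence for each $X$ the functor

$$\mathrm{Ps}(L)(X,W)\to\mathrm{Ps}(\tilde L)(J_LX,Z)$$

is fully faithful, and its essential image consists of the pseudomorphisms with values in $W$.

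Let $C$ be the colax bicolimit of $u$. The square

$$\begin{array}{ccc}\mathrm{Ps}(L)(C,W)&\xrightarrow{\ \simeq\ }&\mathrm{Coc}(u;W)\\ \downarrow&&\downarrow\\ \mathrm{Ps}(\tilde L)(J_LC,Z)&\longrightarrow&\mathrm{Coc}(J_Lu;Z)\end{array}$$

commutes up to isomorphism, and its vertical functors are fully faithful. Any finite set of objects in the bottom row comes from the top row for some closed $W$. So the bottom functor is fully faithful and essentially surjective. ∎

### 3.2 The extension theorem

**Theorem 3.2.** *Let $\lambda:L\to M$ be a map of 2-monads on $\mathbf{Cat}$, with $L$ finitary. Then $k:L\to R$ extends to $\mathbf{Prof}$ if and only if $\lambda$ does. In that case $\tilde RA$ is the colax bicolimit of $\tilde\lambda_A$ in $\mathrm{Ps}(\tilde L)$. If $\lambda$ is strictifiable, the same statements hold for $Q$.*

*Proof.* Suppose that $\lambda$ extends. The liftings $J_L$ and $J_M$ commute with restriction up to equivalence and preserve free algebras. So $J_L$ takes $\lambda_A$ to $\tilde\lambda_A$. By Proposition 3.1, $J_LRA$ is a colax bicolimit of $\tilde\lambda_A$.

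Thus Proposition 2.2 applies in $\mathbf{Prof}$. It gives a left biadjoint to $\mathcal S(\tilde\lambda)\to\mathbf{Prof}$, and hence a pseudomonad $\tilde R$.

Pseudofunctors preserve coreflections and Beck–Chevalley squares, so $J_L$ and $J_M$ induce $\mathcal S(\lambda)\to\mathcal S(\tilde\lambda)$ over $J_L$ and $J$. This takes $FA$ to the free structure on $A$. By (F1), $\tilde R$ is an extension of $R$, and $\tilde L\to\tilde R$ is an extension of $k$.

For the converse, extendability is invariant under equivalence. By Corollary 2.7 it therefore suffices to show that $\lambda$ extends whenever $k:L\to Q$ does. By Proposition 1.5, we may assume that $L$, $Q$ and $k$ are exact, and must show that $M$ and $\lambda$ are.

The adjunction $\ell\dashv h$ is 2-natural, and $h\ell=1$. Moreover $h:Q\to M$ is a map of 2-monads: it is induced by regarding an $M$-algebra as a $Q$-algebra with $f=1$. The 2-functor $M$ is a retract of $Q$, so it is exact.

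The transformation $h$ is exact, because for $h$ the map (2) is the bijection

$$\int^{x'}QB(\ell y,x')\times QA(Qg\,x',x)\cong QA(\ell\,Mg\,y,x)\cong MA(Mg\,y,hx).$$

Hence $\lambda=hk$, $\eta^M=h\eta^Q$ and $h\mu^Q$ are exact. Finally,

$$h\mu^Q=\mu^M(h\ast h),\qquad \mu^M=h\mu^Q(\ell\ast\ell).$$

So each naturality square of $\mu^M$ is a retract of one of $h\mu^Q$, and $\mu^M$ is exact.

The statement about $Q$ follows from Theorem 2.5. ∎

## 4 The linear-non-linear 2-monad and two counterexamples

### 4.1 The 2-monads for substructural contexts

Let $\mathcal F$ be the class of bijections, injections, surjections or all functions between finite sets. The category $T_{\mathcal F}A$ has finite sequences in $A$ as objects. A map $\langle b_j\rangle_{j\in m}\to\langle a_i\rangle_{i\in n}$ is a function $\phi:n\to m$ in $\mathcal F$ together with maps $b_{\phi i}\to a_i$. Concatenation makes $T_{\mathcal F}$ a 2-monad. The four cases describe linear, affine, relevant and cartesian contexts.

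Let $L$ be the linear one, whose algebras are the symmetric strict monoidal categories.

**Proposition 4.1.** *The inclusion $\lambda:L\to T_{\mathcal F}$ extends to $\mathbf{Prof}$.*

*Proof.* The free monoid 2-monad $SA=\sum_nA^n$ is exact by Lemma 1.6(1) and (2). The inclusion $\nu:S\to T_{\mathcal F}$ is a map of 2-monads and is bijective on objects. It is exact, because (2) is the bijection

$$\sum_{\phi\in\mathcal F}\prod_i\int^{b'}B(b_{\phi i},b')\times A(gb',a_i)\;\cong\;\sum_{\phi\in\mathcal F}\prod_iA(gb_{\phi i},a_i).$$

The transformation $\nu\ast\nu=\nu T_{\mathcal F}\circ S\nu$ is also exact and bijective on objects. We have

$$\eta=\nu\eta^S,\qquad \mu(\nu\ast\nu)=\nu\mu^S,\qquad \lambda\nu^L=\nu ,$$

where $\nu^L$ is the inclusion $S\to L$. By Lemma 1.6(3), $T_{\mathcal F}$, $\eta$, $\mu$ and $\lambda$ are exact. Apply Proposition 1.5. ∎

Proposition 2.6 and Theorems 2.5 and 3.2 now give the following.

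**Corollary 4.2.** *For every map $\lambda:L\to M$ of 2-monads out of this $L$, we have $\mathrm{Ps}(Q)\simeq\mathcal S(\lambda)$, and $L\to Q$ extends if and only if $\lambda$ does. In particular, $Q$ extends when $M=T_{\mathcal F}$.*

When $M$ is the cartesian 2-monad, $Q$ is the linear-non-linear 2-monad of [HT]. Its pseudoalgebras are therefore the coreflections $Y\rightleftarrows X$ of symmetric monoidal categories, with both functors strong monoidal and $Y$ cartesian.

**Example 4.3.** A model in the sense of Benton [Be] is a strong symmetric monoidal functor $G:C\to D$, with $C$ cartesian, having a right adjoint $H$. Give the comma category $X=G\downarrow D$ the componentwise tensor. The functor $c\mapsto(c,Gc,1)$ and the projection to $C$ form such a coreflection. So $X$ is a $Q$-pseudoalgebra.

Write $!=GH$ and $\bar d=(Hd,\ d,\ GHd\to d)$. Maps $(c,d',\phi)\to\bar d$ are just maps $d'\to d$. Hence

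$$X\Big(\bigotimes_i\bar d_i\otimes\bigotimes_jf\bar e_j,\ \bar d\Big)\cong D\Big(\bigotimes_id_i\otimes\bigotimes_j!e_j,\ d\Big),$$

which is the usual interpretation of a mixed context; compare [Sh].

### 4.2 A strict colimit which does not extend

**Theorem 4.4.** *There is a map $\lambda$ of finitary 2-monads on $\mathbf{Cat}$ which extends to $\mathbf{Prof}$, such that $Q$ does not extend, and there is no biequivalence $\mathrm{Ps}(Q)\simeq\mathcal S(\lambda)$ over $\mathbf{Cat}$.*

*Proof.* Let $G=\{1,\gamma\}$ be the group of order two, viewed as a discrete category. Put

$$LA=G\times A+(A^3)^\triangleleft,\qquad MA=A+1 .$$

Write the objects of $LA$ as $a$, $\gamma a$, $\bot$ and $[a,b,c]$, and similarly for arrows. The multiplication is given by these rules:

- $\gamma$ acts on $G\times A$ by translation and trivially on $(A^3)^\triangleleft$;
- $[\gamma^ia,\gamma^jb,\gamma^kc]$ goes to $[a,b,c]$ if $i=0$, and to $[a,c,b]$ if $i=1$;
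- $\bot$, and every bracket with an argument in $(A^3)^\triangleleft$, goes to $\bot$.

Arrows out of $\bot$ have forced images. The unit laws are clear. For associativity, an expression containing $\bot$ or two nested brackets evaluates to $\bot$ in either order. The value of any other expression with a bracket depends only on its variables and on the parity of the number of $\gamma$'s applied to the first argument. Bracket-free expressions multiply in $G$.

Let $\lambda$ forget $G$ and collapse $(A^3)^\triangleleft$ to the added point. This is a map of 2-monads.

*The map $\lambda$ extends.* By Lemma 1.6(1) and (2), the 2-monad $M$, the 2-functor $L$ and the unit of $L$ are exact. On each summand of $G\times L$, the multiplication is an automorphism of $L$. On $(L^3)^\triangleleft$ it is a map as in Lemma 1.6(4), with $SA=G^3\times A^3$ and $TA=A^3$, followed by a sum inclusion. So it is exact. Parts (2) and (4), the latter with $S=T=\emptyset$, show that $\lambda$ is exact.

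*The 2-functor $Q$ is not exact.* Let $B$ be the poset with $a,b<m<c,d$ and no further relations. Let $A$ be its full subposet on $a,b,c,d$. We show that $QA\to QB$ is not faithful.

Identify $A$ with its image under the unit of $Q$. The object $o=\ell\eta^Ma$ is fixed by $\gamma$, because $\gamma$ acts trivially on $VMA$. Hence the functor $x\bullet y=[o,x,y]$ satisfies $x\bullet y=y\bullet x$, on objects and on arrows. We obtain two parallel arrows

$$(a<c)\bullet(b<d),\quad(a<d)\bullet(b<c)\;:\;a\bullet b\to c\bullet d. \tag{4}$$

In $QB$ they are equal: factor both through $m\bullet m$ and use $(m<c)\bullet(m<d)=(m<d)\bullet(m<c)$.

To separate them in $QA$, let $C$ be $A$ with a least element $0$ adjoined. For $x,y\in C$ put

$$\Theta(x,y)=\{(a',b') : a'\ge a,\ b'\ge b,\ \{a',b'\}=\{x,y\}\}.$$

An inequality $(x,y)\le(x',y')$ acts by replacing $x$ with $x'$ and $y$ with $y'$. This is unambiguous, since $\Theta(x,x)\neq\emptyset$ forces $x$ to be maximal. So $\Theta:C\times C\to\mathbf{Set}$ is a strictly symmetric functor, and $\Theta(0,0)=\emptyset$.

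Let $W$ be the full subcategory of $\mathbf{Set}$ on the values of $\Theta$. Make $X=C+W$ a strict $L$-algebra as follows. The element $\gamma$ acts trivially, and $\bot=\emptyset$. The bracket $[z,x,y]$ is $\Theta(x,y)$ if $z,x,y\in C$, and is $\emptyset$ otherwise.

The inclusion $A\to C$ gives a strict map $LA\to X$. Sending $A$ to $0$ and the added point to $\emptyset$ gives a strict map $VMA\to X$. The arrows out of $0$ complete these to a colax cocone, which induces a strict map $QA\to X$. The images of the arrows (4) send $(a,b)\in\Theta(a,b)$ to $(c,d)$ and to $(d,c)$ respectively. So the arrows are distinct.

Thus $Q$ does not preserve fully faithful functors, and so does not extend. By Theorem 3.2, $R$ does extend. A biequivalence $\mathrm{Ps}(Q)\simeq\mathcal S(\lambda)$ over $\mathbf{Cat}$ would make $Q$ equivalent to $R$, so there is none. ∎

### 4.3 The hypothesis on the map is needed

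**Theorem 4.5.** *There is a map $\lambda:L\to M$ of finitary 2-monads on $\mathbf{Cat}$ such that $L$ and $M$ extend, but neither $Q$ nor $R$ does.*

*Proof.* Let $LA=\sum_{n\ge1}A^n$ be the free semigroup 2-monad. Let $M$ be the identity, and let $\lambda$ take a word to its first letter. Both 2-monads are exact by Lemma 1.6.

Let $T$ be either $Q$ or $Q(\lambda q)\simeq R$. A strict $T$-algebra has a product, associative up to isomorphism, and a comonad $f$ with $f(xy)=fx\,fy=fx$. Write $\langle u\rangle$ for the generators of a free algebra. Every object of a free algebra is isomorphic to a product of factors $\langle u\rangle$ and $f\langle u\rangle$, since such objects span a full subalgebra containing the generators.

Take the discrete categories $B=\{a\}\subseteq A=\{a,c\}$, and omit the brackets on their elements. Put $y=a\,fa\in TB$ and $x=\langle aa\rangle\langle c\rangle\in TTA$. In $TA$ there is an arrow

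$$y=a(fa\,fc)\to a(ac)\cong\mu x .$$

If $\mu$ were exact, (2) would give $x'\in TTB$ with arrows $y\to\mu x'$ and $x'\to x$. We show that this is impossible.

Consider the nonempty words in $a,c,\bar a,\bar c$ in which only the last letter may be barred. They form a semigroup: the product $vv'$ is $v$ if $v$ ends in a barred letter, and is the concatenation otherwise. Let $X$ be the poset of sets of such words which meet $Z=\{\bar a,\bar c\}$. Give it the elementwise product, and put $fI=I\cap Z$. Then

$$f(II')=fI=(fI)\,I'=fI\,fI',$$

so $X$ is a strict $T$-algebra.

Let $\psi:TTA\to X$ be the algebra map with $\psi\langle u\rangle=\{hu,\overline{hu}\}$, where $h:TA\to MA=A$. Then $\psi x=\{ac,a\bar c,\bar a\}$, while $hu=a$ for every $u\in TB$. If the first factor of $x'$ had the form $\langle u\rangle$, then $\psi x'$ would contain a word beginning with $a$ and involving neither $c$ nor $\bar c$. This contradicts $\psi x'\subseteq\psi x$. So the first factor has the form $f\langle u\rangle$.

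The algebra map $TB\to X$ with $a\mapsto\{a,\bar a\}$ therefore sends $\mu x'$ to a subset of $Z$. It sends $y$ to $\{a\bar a,\bar a\}$, so there is no arrow $y\to\mu x'$. Hence $\mu$ is not exact, and $T$ does not extend. ∎

### 4.4 Next steps

Theorem 3.2 determines when $R$ extends compatibly with $L$. We have not determined when $R$ extends without this compatibility, nor which non-strictifiable maps give a $Q$ that extends. It would also be useful to replace the single map $\lambda$ by a diagram of pseudomonads indexed by a lattice of modes, so as to cover the contexts of [FR].
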